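\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
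\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{An absolute index theorem for arbitrary ends\\ and proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Dirac operator on a complete manifold that is invertible at infinity, and equivariant for a proper action by a unimodular Lie group $G$. We write its index at an element $g \in G$ as an Atiyah--Segal--Singer integral plus terms that only depend on the ends of the manifold. If $G$ is compact, nothing is assumed about the geometry of the ends, or about the boundary condition used to define these terms. This removes the warped product hypothesis and the functional-analytic hypotheses from a theorem of Hochs and Wang. If $G$ is noncompact, the formula holds when the spectral gap at infinity exceeds half the growth rate of the conjugacy class of $g$. The constant $1/2$ is optimal. For any smaller constant, we construct an example where the contribution from infinity diverges, and so does the delocalised $\eta$-invariant of an invertible Dirac operator.
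\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be a Dirac operator on a graded Clifford module $S$ over a complete Riemannian manifold $M$. Suppose that there are a closed set $Z \subset M$ and a number $b>0$ such that
\begin{equation}\label{eq inv}
\|Dw\|_{L^2} \geq b\|w\|_{L^2} \qquad \text{for all } w \in \Gamma_c^{\infty}(S|_{M \setminus Z}).
\end{equation}
If $Z$ is compact, then $D$ is Fredholm \cite{Anghel, GL}. The relative index theorem of Gromov and Lawson \cite{GL} describes how its index changes when the data are changed on $Z$.

Hochs and Wang \cite{HW1} obtained a formula for the index itself, equivariantly for a compact group $G$. It is the sum of an integral over a fixed-point set and a \emph{contribution from infinity}, which is defined by a heat operator on $M \setminus Z$ with a boundary condition of Atiyah--Patodi--Singer (APS) type. They assume that $M \setminus Z$ is a warped product on which $D$ separates variables, that the boundary value problem is invertible, and that the associated Laplacians are self-adjoint on given domains. They also point out that their formula becomes false with Dirichlet boundary conditions.

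Our goal is to remove these assumptions, and to find out how far the compactness of $G$ can be relaxed. For compact $G$, our main result, Theorem \ref{thm main}, states that
\begin{multline}\label{eq intro}
\ind_G(D)(g) = \int_{\Omega^g} \AS_g(D) + \int_0^{\infty}\int_{\partial \Omega} \tr\bigl(g\lambda^T_s(g^{-1}n,n)c(\nu)\bigr)\, dn\, ds \\
+ \int_{M \setminus \Omega} \str\bigl(g\Pi_T(g^{-1}m,m)\bigr)\, dm.
\end{multline}
Here
\begin{itemize}
\item $\Omega$ is any compact, invariant neighbourhood of $Z$ with smooth boundary, $\nu$ is its outward unit normal, and $c$ is the Clifford action;
\item $\AS_g(D)$ is the Atiyah--Segal--Singer integrand on the fixed-point set of $g$;
\item $T$ is \emph{any} closed, equivariant realisation of $D^+$ on $M \setminus Z$;
\item $\lambda_s^T$ is the kernel of $e^{-sT^*T}T^*$;
\item $\Pi_T$ is the orthogonal projection onto $\ker(T) \oplus \ker(T^*)$.
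\end{itemize}
The ends of $M$ may have unbounded geometry and infinite topology. The operator $T$ need not be Fredholm, or even have closed range. Convergence of the integrals is part of the result. If $T$ is invertible, the last term is zero, and we obtain the formula of \cite{HW1} for arbitrary ends. An invertible $T$ always exists. For the Dirichlet condition, the last term is exactly the correction that is needed.

Theorem \ref{thm main} also applies to proper actions by noncompact groups for which $Z/G$ is compact. The traces in \eqref{eq intro} are then integrated over the conjugacy class of $g$. Let $\delta_g$ be the exponential growth rate of this class, measured in $M$. We prove the formula under the condition
\begin{equation}\label{eq gap}
b > \delta_g/2,
\end{equation}
for a class of boundary conditions that always contains the Dirichlet condition. One might hope to omit \eqref{eq gap}. Our second result, Theorem \ref{thm sharp}, shows that this is impossible, and that the constant $1/2$ cannot be lowered, even for cylindrical ends.

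Consequences of Theorem \ref{thm main} include a relative index theorem and an APS index theorem for proper actions. We also evaluate the contribution from infinity for the generalised cusps of \cite{HW2}, a problem raised in \cite{HW1, HW2}. It is half the equivariant $\eta$-invariant of the cross-section, whatever the warping function is.

The closest earlier result for general ends is Theorem 1.1 of Chen, Liu, Wang and Yu \cite{CLWY}. It concerns $\Spin$-Dirac operators on universal covers, with uniformly positive scalar curvature at infinity, and nontrivial conjugacy classes of polynomial growth in a word metric. For such classes, $\delta_g = 0$ if the orbits in $M$ are undistorted. Without group actions, indices can be split along hypersurfaces by means of elliptic boundary conditions \cite{Bandara, BB}. For relative index theorems in $K$-theory, see \cite{Bunke, XY}.

For cylindrical ends, an APS index theorem for proper actions was proved in \cite{HWW}. The boundary term is Lott's delocalised $\eta$-invariant \cite{Lott}. For invertible operators, this is known to converge for conjugacy classes of subexponential growth, and more generally if the spectral gap is large enough \cite{CWXY}. For hyperbolic groups \cite{Puschnigg} and for semisimple elements of connected linear reductive groups \cite{PPST}, any gap suffices; we do not claim to recover those two results. Piazza and Schick \cite{PS} gave an example of divergence for an operator without a spectral gap. As far as we know, Theorem \ref{thm sharp} gives the first examples of divergence for invertible operators.

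Our proof of Theorem \ref{thm main} glues parametrices, as is done in \cite{HWW, HW1}. Separation of variables is replaced by finite propagation speed \cite{CGT} and Davies' method of exponential weights \cite{Davies}. The constant $1/2$ comes from estimating orbital integrals by weighted $L^2$-norms instead of by pointwise bounds on kernels.

\section{The main result}

Throughout, $M$ is a connected, complete Riemannian manifold of dimension $p$. A unimodular Lie group $G$ with countably many components acts properly and isometrically on $M$. Discrete groups are allowed. A closed, invariant subset of $M$ is \emph{cocompact} if its image in $M/G$ is compact. We fix a smooth function $\chi \geq 0$ on $M$, whose support meets every cocompact set in a compact set, such that $\int_G \chi(xm)\, dx = 1$ for all $m$. Integrals of invariant functions against $\chi$ do not depend on this choice.

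We fix an element $g \in G$ whose conjugacy class $(g)$ is closed and whose centraliser is unimodular. This is no restriction if $G$ is compact or discrete. An invariant measure on $(g)$ then defines a conjugation-invariant Radon measure $\mu$ on $G$. For compact $G$, we take $dx$ and $\mu$ to be probability measures, and $\chi = 1$. For infinite discrete $G$, we use counting measures.

\subsection{Dirac operators and boundary conditions}

Let $S = S^+ \oplus S^-$ be a $G$-equivariant Hermitian Clifford module over $M$, with odd, skew-adjoint Clifford action $c$, grading operator $\gamma$ and an invariant Hermitian Clifford connection $\nabla$ that preserves the grading. We write $\str = \tr(\gamma\, \cdot)$. Consider the operator
\[
D = c \circ \nabla + \Phi,
\]
where $\Phi$ is a smooth, odd, self-adjoint, invariant endomorphism of $S$. The main case is $\Phi = 0$, but Callias-type potentials are allowed. By completeness, $D$ is essentially self-adjoint, and we also write $D$ for its closure. We assume that \eqref{eq inv} holds for a cocompact set $Z$ and a number $b>0$.

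Let $C \subset M$ be an invariant open set with cocompact complement. The main example is $C = M \setminus Z$. Let $D^{\pm}_{\min}$ be the closure in $L^2(S|_C)$ of $D^{\pm}$ on $\Gamma_c^{\infty}(S^{\pm}|_C)$, and let $D^{\pm}_{\max} = (D^{\mp}_{\min})^*$.

\begin{definition}
A \emph{boundary condition} on $C$ is a closed, $G$-equivariant operator $T$ with $D^+_{\min} \subset T \subset D^+_{\max}$. It is \emph{local} if its domain is preserved by multiplication by bounded Lipschitz functions on $M$. The \emph{Dirichlet condition} is the local boundary condition $T = D^+_{\min}$.
\end{definition}

For every boundary condition $T$, the operator
\[
D_T = \begin{pmatrix} 0 & T^* \\ T & 0 \end{pmatrix}
\]
on $L^2(S|_C)$ is self-adjoint. Let $\Pi_T$ be the orthogonal projection onto its kernel. We extend bounded operators on $L^2(S|_C)$ or $L^2(S^{\pm}|_C)$ to $L^2(S)$ by zero.

\subsection{The index theorem}

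Fix $o \in M$, and write $\ell(x) = d(o,xo)$ for $x \in G$. Let $U = U^{-1}$ be a compact neighbourhood of the identity in $G$. The \emph{growth rate} of $(g)$ is
\[
\delta_g := \inf\Bigl\{\sigma \geq 0;\ \int_G \mu(Ux)^2 e^{-\sigma \ell(x)}\, dx < \infty\Bigr\}.
\]
It does not depend on $o$ or $U$. If $(g)$ is compact, then $\delta_g = 0$. If $G$ is discrete, then $\delta_g$ is the critical exponent of the series $\sum_{h \in (g)} e^{-\sigma d(o,ho)}$.

For an equivariant operator $X$ with a smooth kernel $\kappa$, we write
\[
[X](m) := \int_G h\,\kappa(h^{-1}m,m)\, d\mu(h) \quad \in \End(S_m).
\]
Let $\Omega \subset M$ be a cocompact domain with smooth boundary $Y$, whose interior contains $M \setminus C$. Let $\nu$ be the outward unit normal along $Y$. We define the \emph{contribution from infinity} and the \emph{kernel term} by
\begin{align}
A_g(T,Y) &:= \int_0^{\infty} \int_Y \chi \tr\bigl([e^{-sT^*T}T^*]\, c(\nu)\bigr)\, dn\, ds, \label{eq def A}\\
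B_g(T,Y) &:= \int_{M \setminus \Omega} \chi \str [\Pi_T]\, dm. \label{eq def B}
\end{align}
The integral over $s$ is understood as an improper integral at both ends.

Let $\kappa_t$ be the kernel of $e^{-tD^2}$. We view the Atiyah--Segal--Singer integrand $\AS_g(D)$ of $c \circ \nabla$ as a smooth density on the fixed-point set $M^g$. It enters through the local index theorem, Theorems 6.11 and 6.16 in \cite{BGV}: if $\xi \in C_c^{\infty}(M)$ and $\Phi = 0$ near $M^g \cap \supp(\xi)$, then
\begin{equation}\label{eq local}
\lim_{t \downarrow 0} \int_M \xi(m) \str\bigl(g\kappa_t(g^{-1}m,m)\bigr)\, dm = \int_{M^g} \xi \AS_g(D).
\end{equation}
By finite propagation speed, compactness of $M$ is not needed for this. We set
\[
I_g(\Omega) := \int_G \int_{\Omega^h} \chi \AS_h(D)\, d\mu(h).
\]
Only a compact set of elements $h$ contributes. If $G$ is compact, then $I_g(\Omega)$, $A_g(T,Y)$ and $B_g(T,Y)$ are the three terms on the right of \eqref{eq intro}.

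Following \cite{HWW}, we define the \emph{$g$-index} $\ind_g(D)$ in terms of the remainders of a parametrix; see Definition \ref{def index}. If $(g)$ is compact, it is the $g$-supertrace of the projection onto $\ker(D)$, by Lemma \ref{lem index}. So it is the value $\ind_G(D)(g)$ of the equivariant index if $G$ is compact, and the $L^2$-index if $g = e$.

\begin{theorem}[Index theorem for arbitrary ends]\label{thm main}
Let $T$ be a boundary condition on $C$. Suppose that either
\begin{itemize}
\item[(A)] the conjugacy class $(g)$ is compact; or
\item[(B)] $b>\delta_g/2$, the boundary condition $T$ is local, and $\|Tw\| \geq b\|w\|$ for all $w \in \dom(T)$.
\end{itemize}
Suppose that $\Phi$ vanishes near $\Omega^g$. Then \eqref{eq def A} converges, \eqref{eq def B} converges absolutely, and
\begin{equation}\label{eq main}
\ind_g(D) = I_g(\Omega) + A_g(T,Y) + B_g(T,Y).
\end{equation}
\end{theorem}

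The Dirichlet condition on $M \setminus Z$ always satisfies the conditions on $T$ in (B). In case (A), connectedness of $M$ is not used. Proposition \ref{prop heat} is a version of the theorem without any condition on $\Phi$.

We say that $D$ has a \emph{cylindrical end} if $\Phi = 0$, the closure of $M \setminus Z$ is $N \times [0,\infty)$ with $N = \partial Z$, and all structure is of product form there. Then, with $y$ the coordinate in $[0,\infty)$,
\[
D^+ = c(\partial_y)(\partial_y + D_N)
\]
on the end, for a Dirac operator $D_N$ on $S^+|_N$. The estimate \eqref{eq inv} is equivalent to $D_N^2 \geq b^2$. For operators on $N$ we write $\Tr_g(X) = \int_N \chi \tr[X]\, dn$. The \emph{delocalised $\eta$-invariant} is the improper integral
\begin{equation}\label{eq eta}
\eta_g(D_N) := \frac{1}{\sqrt{\pi}} \int_0^{\infty} \Tr_g\bigl(D_Ne^{-sD_N^2}\bigr)\frac{ds}{\sqrt{s}}.
\end{equation}

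\begin{theorem}[Optimality]\label{thm sharp}
For every $\varepsilon \in (0,1/2)$, there are a finitely generated group $G$ acting freely and properly on a connected, complete $4$-manifold $M$, an element $g \in G$, and an equivariant $\Spin^c$-Dirac operator $D$ on $M$ with a cylindrical end, such that
\begin{itemize}
\item $D_N^2 \geq b^2$ for a number $b > (\frac12 - \varepsilon)\delta_g$;
\item for the Dirichlet condition $T$ on $M \setminus Z$ and all $y>0$, the integral $A_g(T, N \times \{y\})$ diverges at $s = \infty$;
\item the integral $\eta_g(D_N)$ diverges at $s = \infty$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not decide the borderline case $b = \delta_g/2$. In Theorem \ref{thm sharp}, the manifold $M$ is connected, but $N$ is a disconnected Galois cover of a closed $3$-manifold. So we also do not decide whether \eqref{eq eta} can diverge for an invertible operator on the universal cover of a closed manifold.
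\end{remark}

\subsection{Special cases}

The first special case is the formula of \cite{HW1}, for arbitrary ends.

\begin{corollary}\label{cor inv}
Suppose that $G$ is compact, $\Phi = 0$ and $C = M \setminus Z$. Then there is an invertible boundary condition on $C$. For every invertible boundary condition $T$,
\[
\ind_G(D)(g) = \int_{\Omega^g} \AS_g(D) + \int_0^{\infty}\int_Y \tr\bigl(g\lambda_s^T(g^{-1}n,n)c(\nu)\bigr)\, dn\, ds.
\]
\end{corollary}

\begin{corollary}[Relative index theorem]\label{cor rel}
For $j=1,2$, let $M_j$, $D_j$, $Z_j$ and $\Omega_j$ be as above, with $C_j = M_j \setminus Z_j$ and $\Phi_j = 0$, and suppose that \eqref{eq gap} holds for both. Suppose that there is an equivariant isomorphism of all data over $C_1$ and $C_2$ that maps $M_1 \setminus \Omega_1$ onto $M_2 \setminus \Omega_2$. Then
\[
\ind_g(D_1) - \ind_g(D_2) = I_g(\Omega_1) - I_g(\Omega_2).
\]
\end{corollary}
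\begin{proof}
For the Dirichlet conditions, the last two terms in \eqref{eq main} are the same for $j=1$ and $j=2$.
\end{proof}

\begin{corollary}[APS index theorem for proper actions]\label{cor APS}
Suppose that $D$ has a cylindrical end, and that $D_N^2 \geq b^2$ with $b>\delta_g/2$. Then $\eta_g(D_N)$ converges, and
\[
\ind_g(D) = I_g(Z) + \tfrac12 \eta_g(D_N).
\]
\end{corollary}

For compact $G$, this is the case of the theorems in \cite{APS, Donnelly} where the boundary operator is invertible.

\begin{remark}
The sign of the $\eta$-invariant is opposite to the one in \cite{APS} because $y$ points out of $Z$. As a check, the operator $d/dy + f$ on $\R$, with $f = \pm 1$ near $\pm\infty$, has index $1$, and $D_N = 1$ at both of its ends. Our sign in \eqref{eq def A} is the one in the introduction of \cite{HW1}. Section 2 of that paper uses the opposite sign, and absorbs $c(\nu)$ into an identification of $S^+$ with $S^-$. Comparisons with \cite{HW1, HW2} are meant up to such conventions.
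\end{remark}

Finally, let $D_0$ be a Dirac operator with a cylindrical end, where we do not assume that $D_N$ is invertible. Let $\varphi \in C^{\infty}(M)^G$ depend only on $y$ on the end. Multiplying the metric by $e^{2\varphi}$ leads to the Dirac operator
\begin{equation}\label{eq conformal}
D = e^{-(p+1)\varphi/2} D_0\, e^{(p-1)\varphi/2}.
\end{equation}
These are the operators studied in \cite{HW2}, under conditions on $\varphi$ and $\varphi'$.

\begin{corollary}[Warped products]\label{cor warped}
Suppose that $G$ is compact, that the rescaled metric is complete, and that \eqref{eq conformal} satisfies \eqref{eq inv}. Then $D_N$ and the APS boundary condition on $M \setminus Z$ are invertible. For every invertible boundary condition $T$ on $M \setminus Z$ and all $y>0$,
\[
A_g(T, N \times \{y\}) = \tfrac12 \eta_g(D_N).
\]
\end{corollary}

In particular, the cusp contributions in \cite{HW2} do not depend on $\varphi$. Corollaries \ref{cor inv}, \ref{cor APS} and \ref{cor warped} are proved in Section \ref{sec special}, and Theorem \ref{thm sharp} in Section \ref{sec sharp}.

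\section{Traces and smooth kernels}\label{sec kernels}

In this section, we construct an ideal of operators on which the $g$-trace is defined, and show that it contains certain functions of $D_T$. In Sections \ref{sec kernels} and \ref{sec proof}, we assume (A) or (B). In case (B), we fix a number $a$ with $\delta_g/2 < a < b$. In case (A), we take $a=0$. In both cases,
\begin{equation}\label{eq growth}
\int_G \mu(Ux)^2 e^{-2a\ell(x)}\, dx < \infty.
\end{equation}
Write $\rho(m) = d(o,m)$. We use the weighted spaces $L^2_a(G) = e^{-a\ell}L^2(G)$ and $L^2_a(S) = e^{-a\rho}L^2(S)$, the latter with the norm $\|w\|_a = \|e^{a\rho}w\|$. Inner products are unweighted, and linear in the first entry. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\subsection{Orbital integrals of matrix coefficients}

\begin{lemma}\label{lem coeff}
Let $K \subset M$ be compact, and let $u \in L^2(S)$ be supported in $K$. The following hold with constants that do not depend on $u$.
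\begin{itemize}
\item[(i)] The map $W_u f = \int_G f(x)\, xu\, dx$ and its adjoint $(W_u^*w)(x) = \langle w,xu\rangle$ are bounded between $L^2(G)$ and $L^2(S)$, and between $L^2_a(G)$ and $L^2_a(S)$, with norms $\lesssim \|u\|$.
\item[(ii)] For all $w \in L^2_a(S)$, and for both signs,
\[
\int_G |\langle h^{\pm 1}w,u\rangle|\, d\mu(h) \lesssim \|u\|\, \|w\|_a.
\]
\end{itemize}
\end{lemma}
\begin{proof}
If $m \in xK$, then $|\rho(m) - \ell(x)| \leq \max_K \rho$. By properness, the measure of $\{x \in G; m \in xK\}$ is bounded in $m$. So for $a' \in \{0,a,-a\}$,
\begin{equation}\label{eq amalgam}
\int_G \|w\|^2_{L^2(xK)} e^{2a'\ell(x)}\, dx \lesssim \|e^{a'\rho}w\|^2.
\end{equation}
This bounds $W_u^*$ for these three weights, and hence $W_u$ by duality.

For (ii), set $F(x) = \|w\|_{L^2(x^{-1}UK)}$. Then $|\langle hw,u\rangle| \leq \|u\|F(x'h)$ for all $x' \in U$. Averaging over $x'$ gives
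\[
\int_G |\langle hw,u\rangle|\, d\mu(h) \leq \frac{\|u\|}{\vol(U)} \int_G F(x)\mu(Ux)\, dx.
\]
Now apply the Cauchy--Schwarz inequality, \eqref{eq growth}, and \eqref{eq amalgam} for the set $UK$. Here we use that $\ell$ and $dx$ are invariant under inversion. The image of $\mu$ under inversion also satisfies \eqref{eq growth}, because $\mu((Ux)^{-1}) = \mu(Ux^{-1})$ by conjugation invariance. This gives the estimate for $h^{-1}$.
\end{proof}

\subsection{The $g$-trace}

Let $\cA$ be the algebra of bounded, equivariant operators $A$ on $L^2(S)$ such that $A$ and $A^*$ restrict to bounded operators on $L^2_a(S)$. Let $\|A\|_{\cA}$ be the largest of these three operator norms. Then $\cA$ is a Banach $*$-algebra. It contains the bounded, invariant Borel sections of $\End(S)$. We say that $A_n \to A$ \emph{boundedly} if $\|A_n\|_{\cA}$ is bounded and $A_n \to A$ in the weak operator topology of $L^2(S)$.

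Let $P$ be a trace-class operator on $L^2(S)$ that is supported in a compact set $K$, in the sense that $P = 1_KP1_K$. For $A \in \cA$, we define
\[
\Av(P) := \int_G xPx^{-1}\, dx, \qquad (P,A)_{\mu} := \int_G \Tr(hAP)\, d\mu(h),
\]
where the first integral is a weak integral. If $P = \langle \cdot, v\rangle u$ has rank one, then $\Av(P) = W_uW_v^*$ and $\Tr(hAP) = \langle hAu,v\rangle$. So Lemma \ref{lem coeff} and the singular value decomposition of $P$ give
\begin{equation}\label{eq pairing}
\|\Av(P)\|_{\cA} \lesssim \|P\|_1, \qquad |(P,A)_{\mu}| \lesssim \|P\|_1\|A\|_{\cA},
\end{equation}
with constants depending on $K$. If $A_n \to A$ boundedly, then $A_nu \to Au$ weakly in $L^2_a(S)$ for compactly supported $u$. By Lemma \ref{lem coeff}(ii) and \eqref{eq pairing}, it follows that
\begin{equation}\label{eq normal}
(P,A_n)_{\mu} \to (P,A)_{\mu}.
\end{equation}

\begin{lemma}\label{lem symm}
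For compactly supported trace-class operators $P$ and $Q$, and all $A,A' \in \cA$,
\[
(Q, A\Av(P)A')_{\mu} = (P, A'\Av(Q)A)_{\mu}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq pairing}, we may assume that $P = \langle\cdot,v\rangle u$ and $Q = \langle \cdot,v'\rangle u'$. For $f \in L^2_a(G)$, write $f^*(x) = \overline{f(x^{-1})}$, and
\begin{align*}
\Lambda_1(f) &= \int_G\int_G f(x)\langle hxAu,v'\rangle\, dx\, d\mu(h) = \int_G \langle hAW_uf,v'\rangle\, d\mu(h),\\
\Lambda_2(f) &= \int_G\int_G f(x)\langle xhAu,v'\rangle\, dx\, d\mu(h) = \int_G \langle hu,A^*W_{v'}f^*\rangle\, d\mu(h).
\end{align*}
Both functionals are continuous on $L^2_a(G)$, by Lemma \ref{lem coeff}. If $f$ has compact support, the same lemma shows that the double integrals converge absolutely. They are then equal because $\mu$ is conjugation-invariant. So $\Lambda_1 = \Lambda_2$.

Take $f = W_v^*A'u'$. The left hand side of the claim is $\Lambda_1(f)$. The right hand side is
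\[
\int_G\int_G \langle Au,x'v'\rangle \langle hx'A'u',v\rangle\, dx'\, d\mu(h),
\]
which becomes $\Lambda_2(f)$ after the substitution $x = (hx')^{-1}$.
\end{proof}

Let $\cJ \subset \cA$ be the two-sided $*$-ideal of all sums
\begin{equation}\label{eq J}
X = \sum_{j=1}^{\infty} A_j\Av(P_j)A_j', \qquad \sum_{j=1}^{\infty} \|A_j\|_{\cA}\|P_j\|_1\|A_j'\|_{\cA} < \infty,
\end{equation}
where the operators $P_j$ are supported in one compact set, which may depend on $X$.

\begin{proposition}\label{prop trace}
The number $\Tr_g(X) := \sum_j (P_j,A_j'A_j)_{\mu}$ depends only on $X \in \cJ$. For all $A \in \cA$,
\[
\Tr_g(AX) = \Tr_g(XA), \qquad |\Tr_g(AX)| \lesssim \|A\|_{\cA},
\]
with a constant depending on $X$. If $A_n \to A$ boundedly, then $\Tr_g(A_nX) \to \Tr_g(AX)$.
\end{proposition}
\begin{proof}
Partition $M$ into countably many relatively compact Borel sets of diameter at most $1$. Choose an orthonormal basis of $L^2(S)$, each element of which vanishes outside one of these sets. Let $E_n$ be the projection onto the span of the first $n$ basis elements, and $Q_n = \chi^{1/2}E_n\chi^{1/2}$. Then
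\[
\langle \Av(Q_n)w,w'\rangle = \int_G \langle E_n\chi^{1/2}x^{-1}w, \chi^{1/2}x^{-1}w'\rangle\, dx,
\]
and $\int_G \|\chi^{1/2}x^{-1}w\|^2\, dx = \|w\|^2$. So $\Av(Q_n) \to 1$ weakly, by dominated convergence. Because $E_n$ is block diagonal, $\|e^{a\rho'}E_ne^{-a\rho'}\| \leq e^a$ for all translates $\rho'$ of $\rho$. Hence $\|\Av(Q_n)\|_{\cA} \leq e^a$.

By Lemma \ref{lem symm}, \eqref{eq pairing} and \eqref{eq normal},
\[
(Q_n,X)_{\mu} = \sum_j (P_j, A_j'\Av(Q_n)A_j)_{\mu} \to \sum_j (P_j,A_j'A_j)_{\mu}.
\]
The left hand side does not involve the decomposition \eqref{eq J}, so $\Tr_g$ is well-defined. Both $\Tr_g(AX)$ and $\Tr_g(XA)$ equal $\sum_j (P_j,A_j'AA_j)_{\mu}$. The other claims now follow from \eqref{eq pairing} and \eqref{eq normal}.
\end{proof}

If $G$ is compact, then every $X \in \cJ$ is trace-class, and $\Tr_g(X) = \Tr(gX)$.

\subsection{Smoothing operators}

Let $V \subset M$ be open and invariant. We call an operator $X = 1_VX1_V$ in $\cA$ \emph{smoothing on $V$} if for all $i,j \geq 0$, the map $D^iXD^j$ from $\Gamma_c^{\infty}(S|_V)$ to distributions on $V$ is given by an element $X_{ij} = 1_VX_{ij}1_V$ of $\cA$. We then write
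\[
|X|_{\infty} := \sum_{i,j \leq p+1} \|X_{ij}\|_{\cA}.
\]

\begin{lemma}\label{lem smoothing}
Let $X$ be smoothing on $V$. Let $E$ be a bounded, invariant Borel section of $\End(S)$, whose support in $M$ is contained in $V$.
\begin{itemize}
\item[(i)] The operator $X$ has a smooth kernel on $V \times V$. The integral $[X]$ converges absolutely, and defines a continuous, invariant section over $V$. On any compact subset of $V$, its norm is $\lesssim |X|_{\infty}$.
\item[(ii)] If the support of $E$ is cocompact, then $EX, XE \in \cJ$, and
\begin{equation}\label{eq trace kernel}
\Tr_g(XE) = \Tr_g(EX) = \int_M \chi \tr(E[X])\, dm.
\end{equation}
\item[(iii)] Whenever $EX \in \cJ$, the integral in \eqref{eq trace kernel} converges absolutely, and equals $\Tr_g(EX)$.
\end{itemize}
\end{lemma}
\begin{proof}
The kernel $\kappa$ of $X$ is smooth by elliptic regularity. Let $K \subset V$ be compact, and let $\zeta \in C_c^{\infty}(V)$ be real and equal to $1$ on $K$. Put $k = p+1$. A local parametrix for $D^k$ gives $\zeta = P_kD^k + P_0$, where $P_0$ and $P_k$ are pseudodifferential operators of order at most $-k$, with kernels compactly supported in $V \times V$. These operators are trace-class. For all $h \in G$,
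\[
\zeta hX\zeta = \sum_{i,j \in \{0,k\}} P_i\, hX_{ij}P_j^*.
\]
For $m \in K$ and $v \in S_m$, let $\delta_v$ be the delta distribution at $m$ with value $v$. Then $P_j^*\delta_v$ is an $L^2$-section that is supported in a fixed compact set, and depends continuously on $v \in S|_K$. For $v,v' \in S_m$,
\[
\langle h\kappa(h^{-1}m,m)v,v'\rangle = \sum_{i,j \in \{0,k\}} \langle hX_{ij}P_j^*\delta_v, P_i^*\delta_{v'}\rangle.
\]
By Lemma \ref{lem coeff}(ii), this function of $h$ lies in $L^1(\mu)$ and depends continuously on $v$ and $v'$. Its $L^1$-norm is $\lesssim |X|_{\infty}$ for unit vectors. This proves (i).

For (ii), take $K = \supp(\chi) \cap \supp(E)$. Averaging the identity $\chi EX = \sum_i \chi EP_iX_{i0}$ over $G$ gives $EX = \sum_i \Av(\chi EP_i)X_{i0} \in \cJ$. So
\[
\Tr_g(EX) = \int_G \Tr(\chi EXh)\, d\mu(h) = \int_G\int_M \chi \tr\bigl(E\,h\kappa(h^{-1}m,m)\bigr)\, dm\, d\mu(h).
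\]
Fubini's theorem applies by the estimate just proved. Taking adjoints shows that $XE \in \cJ$. If $\theta$ is the indicator function of $\supp(E)$, then also $\theta X \in \cJ$, and $\Tr_g(XE\theta) = \Tr_g(\theta XE) = \Tr_g(E\theta X)$. This gives the first equality in \eqref{eq trace kernel}.

For (iii), let $\theta$ be any invariant Borel function with cocompact support and $|\theta| \leq 1$. By (ii) and Proposition \ref{prop trace},
\[
\int_M \chi\theta\tr(E[X])\, dm = \Tr_g(\theta EX)
\]
is bounded independently of $\theta$. Since $\tr(E[X])$ is invariant, this implies absolute convergence. Now let $\theta$ increase to $1$.
\end{proof}

\subsection{Functional calculus}

We write $f(\lambda) = \int_{\R} \hat f(r)e^{ir\lambda}\, dr$. The next lemma also applies to $D$ itself, which is the case $C = M$.

\begin{lemma}\label{lem calculus}
Let $T$ be a boundary condition on $C$, which is local if $a>0$.
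\begin{itemize}
\item[(i)] We have $\|e^{irD_T}\|_{\cA} \leq e^{a|r|}$ for all $r \in \R$.
\item[(ii)] If $w \in L^2(S)$ and $d(\supp(w), M \setminus C) > |r|$, then $e^{irD_T}w = e^{irD}w$.
\item[(iii)] If $T$ is local and bounded below by $b$, then for $j \geq 1$ and $s>0$,
\[
\|D_T^je^{-sD_T^2}\|_{\cA} \lesssim (1+s^{-j/2})e^{(a^2-b^2)s}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear if $a=0$. If $T$ is local, then $T(fw) = fTw + c(df)w$ for bounded Lipschitz functions $f$. By duality, these functions also preserve $\dom(T^*)$. For $\rho_n = a\min(\rho,n)$, we obtain
\[
e^{\rho_n}D_Te^{-\rho_n} = D_T - c(d\rho_n), \qquad \|c(d\rho_n)\| \leq a.
\]
So $\|e^{\rho_n}e^{irD_T}e^{-\rho_n}\| \leq e^{a|r|}$, and (i) follows by monotone convergence.

In (ii), we may assume that $w \in \Gamma_c^{\infty}(S)$. The group $e^{ir'D}$ has propagation speed $1$, so $e^{ir'D}w \in \Gamma_c^{\infty}(S|_C) \subset \dom(D_T)$ for $|r'| \leq |r|$. Hence this family solves the wave equation for $D_T$, whose solution is unique.

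For (iii), let $w_s = e^{-sT^*T}w$ and $u_s = e^{\rho_n}w_s$. Then
\[
\frac{d}{ds}\|u_s\|^2 = -2\Real\langle Tw_s, T(e^{2\rho_n}w_s)\rangle = -2\|Tu_s\|^2 + 2\|c(d\rho_n)u_s\|^2.
\]
This is at most $2(a^2-b^2)\|u_s\|^2$, so $\|e^{-sT^*T}\|_{\cA} \leq e^{(a^2-b^2)s}$. For $s \leq 1$, the claim follows from (i) and the Fourier transform of $\lambda^je^{-s\lambda^2}$. For $s \geq 1$, we write $D_T^je^{-sD_T^2}$ as
\[
(D_T^je^{-D_T^2})e^{-(s-1)T^*T} \quad \text{and} \quad (D_T^{j-1}e^{-D_T^2/2})e^{-(s-1)T^*T}(D_Te^{-D_T^2/2})
\]
on even and odd sections, respectively.
\end{proof}

By (i), the operator $f(D_T)$ is smoothing on $C$ if the numbers
\begin{equation}\label{eq seminorms}
\int_{\R} e^{a|r|}|\hat f^{(j)}(r)|\, dr, \qquad j \geq 0,
\end{equation}
are finite, and $|f(D_T)|_{\infty}$ is bounded in terms of finitely many of them. If $a=0$, then $f(D_T)$ is smoothing for every rapidly decreasing Borel function $f$, and
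\begin{equation}\label{eq sup}
|f(D_T)|_{\infty} \lesssim \sup_{\lambda}\,(1+|\lambda|)^{2p+2}|f(\lambda)|.
\end{equation}
In the situation of (iii), the spectrum of $D_T$ meets $(-b,b)$ in at most the point $0$, and the operators
\begin{equation}\label{eq Green}
\Pi_T = e^{-D_T^2} - \int_1^{\infty} D_T^2e^{-sD_T^2}\, ds, \qquad D_T^{-1}(1-\Pi_T) = \int_0^{\infty} D_Te^{-sD_T^2}\, ds
\end{equation}
lie in $\cA$. The restriction of the second one to odd sections is a left inverse of $T$ that vanishes on $\ker(T^*)$.

We apply this to $D^+_{\min}$ on $M \setminus Z$, and, with the grading reversed, to $D^-_{\min}$. We obtain left inverses $L^{\pm} \in \cA$ of these two operators. Their norms on $L^2(S)$ are at most $1/b$. We write $L = L^+ + L^-$.

The following lemma takes the place of the invertibility assumption in \cite{HW1}.

\begin{lemma}\label{lem low}
Let $\omega \in C^{\infty}(M)^G$ vanish near $M \setminus C$, and equal $1$ outside a cocompact set. Let $f$ be a bounded Borel function supported in $[-b/2,b/2]$. Then $f(D_T)$ is smoothing on $C$, and $\omega f(D_T) \in \cJ$.
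\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq sup} in case (A). In case (B), it holds because $f(D_T) = f(0)\Pi_T$. For the second claim, it is enough to consider the spectral projection $E = 1_{[-b/2,b/2]}(D_T)$. By Lemma \ref{lem smoothing}(ii), we may change $\omega$ on a cocompact subset of $C$. So we assume that $\omega$ also vanishes near $Z$.

If $w \in \dom(D_T)$, then $\omega w$ and $D(\omega w)$ lie in $L^2(S)$. By completeness, $\omega w$ is a limit of elements of $\Gamma_c^{\infty}(S)$ in the graph norm of $D$. Multiplying these by an invariant cutoff function, we can take them to be supported in $M \setminus Z$. So $\omega w = LD(\omega w)$, and therefore
\[
\omega E = L\,c(d\omega)E + L\,(\omega E)(D_TE).
\]
By Lemma \ref{lem smoothing}(ii), we have $c(d\omega)E \in \cJ$. In case (B), $D_TE = 0$, and we are done. In case (A), $\|L\|_{\cA}\|D_TE\|_{\cA} \leq 1/2$, and iteration gives
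\[
\omega E = \sum_{n=0}^{\infty} L^{n+1}\,c(d\omega)E\,(D_TE)^n \in \cJ. \qedhere
\]
\end{proof}

We will also need an estimate on cross-sections of cylinders.

\begin{lemma}\label{lem cross}
Let $D_N$ be an equivariant Dirac operator on a Riemannian manifold $N$ with a proper, cocompact, isometric action by $G$. Let $\rho \geq 0$ be a $1$-Lipschitz function on $N$ such that $\rho(xn) - \ell(x)$ is bounded for $x \in G$ and $n$ in any compact set. Let $E$ be an equivariant orthogonal projection that commutes with $D_N$ and with bounded functions of $\rho$. If $D_N^2 \geq b^2$ on the range of $E$, then there is a $k$ such that for $j=0,1$ and all $s>0$,
\[
|\Tr_g(D_N^je^{-sD_N^2}E)| \lesssim (1+s^{-k})e^{(a^2-b^2)s}.
\]
This remains true if $\mu$ is replaced by any conjugation-invariant Radon measure that satisfies \eqref{eq growth}.
\end{lemma}
\begin{proof}
The proofs of Lemmas \ref{lem coeff} and \ref{lem smoothing}(i) only use the stated properties of $\rho$ and $\mu$, and do not use the grading. Since $e^{\rho_n}$ preserves the range of $E$, the proof of Lemma \ref{lem calculus} gives $\|e^{irD_N}\|_{\cA} \leq e^{a|r|}$ and $\|e^{-sD_N^2}E\|_{\cA} \leq e^{(a^2-b^2)s}$. As in that proof, this bounds $|D_N^je^{-sD_N^2}E|_{\infty}$ by the right hand side of the claim. Now apply Lemma \ref{lem smoothing}(i).
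\end{proof}

\section{The contribution from infinity}\label{sec proof}

We now prove Theorem \ref{thm main}. We first obtain an exact formula involving two auxiliary functions. We then let these approach Gaussians, and finally take a short-time limit.

\subsection{The $g$-index}

\begin{definition}\label{def index}
A \emph{parametrix} of $D^+$ is an operator $R\colon L^2(S^-) \to \dom(D^+)$ in $\cA$ such that $S_+ = 1-RD^+$ and $S_- = 1-D^+R$ extend to elements of $\cJ$. The \emph{$g$-index} of $D$ is
\[
\ind_g(D) := \Tr_g(S_+) - \Tr_g(S_-).
\]
\end{definition}

A parametrix is constructed in Proposition \ref{prop exact}. The formula there also shows that the $g$-index does not depend on $a$.

\begin{lemma}\label{lem index}
The $g$-index does not depend on $R$. In case (A), it equals $\Tr_g(\gamma\Pi)$, where $\Pi$ is the projection onto $\ker(D)$.
\end{lemma}
\begin{proof}
Let $R'$ be another parametrix, with remainders $S'_{\pm}$, and put $X = R-R'$. Computing $R'D^+R$ in two ways, we find that $X = S_+'R - R'S_- \in \cJ$. The operators $XD = S_+'-S_+$ and $DX = S_-'-S_-$ also lie in $\cJ$. Because $De^{-tD^2} \in \cA$, Proposition \ref{prop trace} gives
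\[
\Tr_g\bigl((XD)e^{-tD^2}\bigr) = \Tr_g\bigl((De^{-tD^2})X\bigr) = \Tr_g\bigl(e^{-tD^2}(DX)\bigr).
\]
As $t \downarrow 0$, we have $e^{-tD^2} \to 1$ boundedly. So $\Tr_g(XD) = \Tr_g(DX)$, which is the first claim.

In case (A), let $E_n$ be the spectral projection of $D$ for $[-b/2n,b/2n]$. It lies in $\cJ$ by Lemma \ref{lem low} with $C=M$. So $D^{-1}(1-E_n)$ defines a parametrix, and $\ind_g(D) = \Tr_g(\gamma E_nE_1)$. This converges to $\Tr_g(\gamma\Pi)$, because $E_n \to \Pi$ boundedly.
\end{proof}

\subsection{An exact index formula}

Choose $\varepsilon>0$ such that the normal exponential map identifies $Y \times [-4\varepsilon,4\varepsilon]$ with a neighbourhood of $Y$ in $C$. The second coordinate $y$ is the signed distance to $Y$, taken to be positive outside $\Omega$. Let $f_1$ and $f_2$ be even Schwartz functions such that
\[
f_1(0) = f_2(0) = 1, \qquad \supp(\hat f_1) \subset (-\varepsilon,\varepsilon), \qquad \supp(f_2) \subset [-b/2,b/2].
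\]
Consider the odd functions
\[
q(\lambda) = \frac{1-f_1(\lambda)}{\lambda}, \qquad k(\lambda) = \frac{f_1(\lambda)-f_2(\lambda)}{\lambda}.
\]
The function $\hat q$ is bounded and has compact support, so $q(D) \in \cA$. The operator $k(D_T)$ is smoothing on $C$. In case (A), this follows from \eqref{eq sup}. In case (B), it follows from \eqref{eq Green}, since $k(D_T) = f_1(D_T)D_T^{-1}(1-\Pi_T)$. We write $\tr_+$ for the trace over $S^+$.

\begin{proposition}\label{prop exact}
The operator $D^+$ has a parametrix, and
\begin{multline}\label{eq exact}
\ind_g(D) = \int_{\Omega} \chi\str[f_1(D)]\, dm + \int_Y \chi\tr_+\bigl([k(D_T)]c(\nu)\bigr)\, dn \\
+ \int_{M \setminus \Omega} \chi\str[f_2(D_T)]\, dm.
\end{multline}
The last integral converges absolutely.
\end{proposition}
\begin{proof}
Let $\psi \in C^{\infty}(M)^G$ equal $1$ on $\Omega$, decrease from $1$ to $0$ as a function of $y \in [0,\varepsilon]$, and vanish elsewhere. Put $\omega = 1-\psi$. Let $\omega_1 \in C^{\infty}(M)^G$ equal $1$ within distance $2\varepsilon$ of $M \setminus \Omega$, and vanish at distance more than $3\varepsilon$ from that set. Define
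\[
R := q(D) + \omega_1k(D_T)\omega.
\]
This is an odd element of $\cA$, with range in $\dom(D)$. By Lemma \ref{lem calculus}(ii) and finite propagation speed,
\[
\omega_1f_1(D_T)\omega = f_1(D)\omega.
\]
We also have $D\omega_1 = \omega_1D_T + c(d\omega_1)$ on $\dom(D_T)$, and $\omega D = D_T\omega + c(d\psi)$ on $\Gamma_c^{\infty}(S)$. It follows that
\begin{align*}
1-RD &= f_1(D)\psi + \omega_1f_2(D_T)\omega - \omega_1k(D_T)c(d\psi),\\
1-DR &= f_1(D)\psi + \omega_1f_2(D_T)\omega - c(d\omega_1)k(D_T)\omega.
\end{align*}
All terms on the right lie in $\cJ$, by Lemmas \ref{lem smoothing}(ii) and \ref{lem low}. So the restriction of $R$ to $L^2(S^-)$ is a parametrix.

The last term of the second line does not contribute to $\Tr_g(S_-)$, by the trace property and the equality $\omega\, d\omega_1 = 0$. In the other terms, the trace property lets us remove $\omega_1$. So by Lemma \ref{lem smoothing},
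\[
\ind_g(D) = \int_M \chi\Bigl(\psi\str[f_1(D)] - \tr_+\bigl([k(D_T)]c(d\psi)\bigr) + \omega\str[f_2(D_T)]\Bigr)\, dm.
\]
The function $\chi\omega_1\str[f_2(D_T)]$ is integrable by Lemma \ref{lem smoothing}(iii), and $[f_1(D)]$ and $[k(D_T)]$ are continuous. Let $\psi$ approach the indicator function of $\Omega$. Then $-\psi'(y)\,dy$ approaches the Dirac measure at $y=0$, and we obtain \eqref{eq exact}.
\end{proof}

\subsection{Heat operators}

Let $A_g^t(T,Y)$ be given by \eqref{eq def A}, with the integral over $s$ starting at $t>0$. No condition on $\Phi$ is needed in the next result.

\begin{proposition}\label{prop heat}
The integral $A_g^t(T,Y)$ converges, and $B_g(T,Y)$ converges absolutely. As $t \downarrow 0$,
\[
\ind_g(D) = \int_{\Omega} \chi\str[e^{-tD^2}]\, dm + A_g^t(T,Y) + B_g(T,Y) + \cO(t^{\infty}).
\]
\end{proposition}
\begin{proof}
Let $\theta_1 \in C_c^{\infty}(-\varepsilon,\varepsilon)$ and $\theta_2 \in C_c^{\infty}(-b/2,b/2)$ be even, nonnegative, and equal to $1$ near $0$. For $0<t<t'$, we apply Proposition \ref{prop exact} with
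\[
\hat f_1(r) = \frac{\theta_1(r)e^{-r^2/4t}}{\int_{\R}\theta_1(r')e^{-r'^2/4t}\, dr'}, \qquad f_2(\lambda) = \theta_2(\lambda)e^{-t'\lambda^2}.
\]
Write $e_t(\lambda) = f_1(\lambda) - e^{-t\lambda^2}$. By Gaussian decay, the numbers \eqref{eq seminorms} for $e_t$ are $\cO(t^{\infty})$, also if $a$ is replaced by $a+1$. The function $\hat e_t$ has integral zero, and the Fourier transform of $e_t(\lambda)/\lambda$ is a constant times its decaying primitive. So the numbers \eqref{eq seminorms} for $e_t(\lambda)/\lambda$ are $\cO(t^{\infty})$ as well. By Lemma \ref{lem smoothing}(i), replacing $f_1(D)$ by $e^{-tD^2}$ changes the first term in \eqref{eq exact} by $\cO(t^{\infty})$.

For the second term, we write
\[
k(\lambda) = \frac{e_t(\lambda)}{\lambda} + \int_t^{t'} \lambda e^{-s\lambda^2}\, ds + k_{t'}(\lambda), \qquad k_{t'}(\lambda) = \frac{1-\theta_2(\lambda)}{\lambda}e^{-t'\lambda^2}.
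\]
The first summand contributes a term $\cO(t^{\infty})$ that is independent of $t'$. The operator $D_Te^{-sD_T^2}$ is continuous in $s$ for the norm $|\cdot|_{\infty}$, and equals $e^{-sT^*T}T^*$ on odd sections. So the second summand contributes the part of \eqref{eq def A} where $t \leq s \leq t'$. Furthermore, $|k_{t'}(D_T)|_{\infty} \to 0$ as $t' \to \infty$. In case (A), this follows from \eqref{eq sup}. In case (B), it follows from Lemma \ref{lem calculus}(iii), because $k_{t'}(D_T) = \int_{t'}^{\infty} D_Te^{-sD_T^2}\, ds$.

Absolute convergence of $B_g(T,Y)$ follows from Lemmas \ref{lem low} and \ref{lem smoothing}(iii). In case (B), the third term in \eqref{eq exact} equals $B_g(T,Y)$. In case (A), it is the $g$-trace of
\[
\bigl(\gamma 1_{M \setminus \Omega}\theta_2(D_T)\bigr)e^{-t'D_T^2}.
\]
The first factor lies in $\cJ$, and the second converges boundedly to $\Pi_T$. So this term converges to $B_g(T,Y)$ as $t' \to \infty$, by Proposition \ref{prop trace}.

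The left hand side of \eqref{eq exact} does not depend on $t'$. Hence the integral from $t$ to $t'$ converges as $t' \to \infty$, and the formula follows.
\end{proof}

\subsection{The limit $t \downarrow 0$}

It remains to extend \eqref{eq local} to test functions that jump along $Y$.

\begin{lemma}\label{lem local}
If $\Phi$ vanishes near $\Omega^g$, then
\[
\lim_{t \downarrow 0}\int_{\Omega} \chi\str[e^{-tD^2}]\, dm = I_g(\Omega).
\]
\end{lemma}
\begin{proof}
Let $f_1$ be as in the proof of Proposition \ref{prop heat}. The kernel of $f_1(D)$ is supported within distance $\varepsilon$ of the diagonal, and differs from $\kappa_t$ by $\cO(t^{\infty})$ on compact sets. So, up to an error $\cO(t^{\infty})$, we may restrict $\mu$ to a compact set $K \subset (g)$ that contains all $h \in (g)$ that move some point of $\Omega \cap \supp(\chi)$ by at most $\varepsilon$.

Because $(g)$ is closed, $\mu|_K$ is the image under $x \mapsto xgx^{-1}$ of a finite, compactly supported measure $\tilde\mu$ on $G$. Put $\xi(m) = \int_G \chi(xm)\, d\tilde\mu(x)$. By equivariance, the claim becomes
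\begin{equation}\label{eq sharp cutoff}
\lim_{t \downarrow 0} \int_{\Omega} \xi(m)\str\bigl(g\kappa_t(g^{-1}m,m)\bigr)\, dm = \int_{\Omega^g} \xi\AS_g(D).
\end{equation}
The set $\Omega \cap \supp(\xi)$ is compact, and $\kappa_t = \cO(t^{\infty})$ locally uniformly off the diagonal. So we may assume that $\xi$ has compact support in an open set where $\Phi = 0$.

For $|y| \leq \varepsilon$, let $F_t(y)$ be the integral over $Y \times \{y\}$ of the integrand on the left of \eqref{eq sharp cutoff}. Near the diagonal, $\kappa_t(m',m)$ is locally uniformly asymptotic to $(4\pi t)^{-p/2}e^{-d(m',m)^2/4t}$ times a power series in $t$ with smooth coefficients \cite[Chapter 2]{BGV}. On $Y \times \{y\}$, the function $d(g^{-1}m,m)^2$ vanishes exactly on $Y^g \times \{y\}$. Its Hessian there is $v \mapsto 2\|g^{-1}v-v\|^2$, which is nondegenerate in the normal directions. So Laplace's method gives
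\[
F_t(y) = \sum_{j=0}^{p} t^{-j/2}\alpha_j(y) + o(1),
\]
uniformly in $y$, for continuous functions $\alpha_j$. By \eqref{eq local}, the integral of $F_t$ against any function in $C_c^{\infty}(-\varepsilon,\varepsilon)$ has a finite limit. Hence $\alpha_j = 0$ for $j>0$, and $F_t(y)$ is uniformly bounded as $t \downarrow 0$.

Let $\psi$ be as in the proof of Proposition \ref{prop exact}, and zero for $y \geq \varepsilon'$. Replacing $1_{\Omega}$ by $\psi$ changes both integrals in \eqref{eq sharp cutoff} by $\cO(\varepsilon')$, uniformly in $t$. Now apply \eqref{eq local} to $\psi\xi$, and let $\varepsilon' \downarrow 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem local}, all terms in the formula in Proposition \ref{prop heat} other than $A_g^t(T,Y)$ converge as $t \downarrow 0$. So that term converges too, and the limit of the formula is \eqref{eq main}.
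\end{proof}

\section{Computations in special cases}\label{sec special}

\subsection{Invertible boundary conditions}

\begin{proof}[Proof of Corollary \ref{cor inv}]
If $T$ is invertible, then $\Pi_T = 0$, and the formula is case (A) of Theorem \ref{thm main}. To prove existence, we use a construction that goes back to Vishik \cite{Vishik}.

Let $L^{\pm}$ be the left inverses of $D^{\pm}_{\min}$ defined below \eqref{eq Green}, and let $\Pi^-$ be the projection onto $\ker(D^-_{\max})$. Then $D^+_{\min}L^+ = 1-\Pi^-$ and $D^+_{\max}(L^-)^* = 1$. So the bounded, equivariant operator $Q = L^+ + (L^-)^*\Pi^-$ satisfies
\[
D^+_{\max}Q = 1, \qquad QD^+_{\min}w = w \quad \text{for } w \in \dom(D^+_{\min}).
\]
Hence $Q$ is injective, and $T = Q^{-1}$ is an invertible boundary condition.
\end{proof}

\subsection{Cylindrical ends}

Suppose that $D$ has a cylindrical end, and let $T$ be the Dirichlet condition on $N \times (0,\infty)$. Then $T^*T$ is $-\partial_y^2 + D_N^2$ with Dirichlet boundary conditions. Its heat operator has the operator-valued kernel
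\[
\frac{1}{\sqrt{4\pi s}}\bigl(e^{-(y-y')^2/4s} - e^{-(y+y')^2/4s}\bigr)e^{-sD_N^2}.
\]
Since $D^-c(\partial_y) = -\partial_y + D_N$, we obtain the kernel of $e^{-sT^*T}T^*c(\partial_y)$ by applying $\partial_{y'} + D_N$. So the integrand of the integral over $s$ in $A_g(T,N \times \{y\})$ is
\begin{equation}\label{eq cylinder}
\frac{1}{\sqrt{4\pi s}}\Bigl((1-e^{-y^2/s})\Tr_g(D_Ne^{-sD_N^2}) + \frac{y}{s}e^{-y^2/s}\Tr_g(e^{-sD_N^2})\Bigr).
\end{equation}
For fixed $s$, this only requires that $\delta_g<\infty$, because Lemma \ref{lem calculus}(i) holds for all $a$.

\begin{proof}[Proof of Corollary \ref{cor APS}]
Apply Lemma \ref{lem cross} with $E=1$ and the restriction of $\rho$ to $N$. For $y \geq 1$, we find that \eqref{eq cylinder} differs from the integrand of $\frac12\eta_g(D_N)$ by at most a constant times
\[
s^{-1/2}(1+s^{-k})e^{-y^2/2s}e^{(a^2-b^2)s}.
\]
This function is integrable over $(0,\infty)$, and its integral goes to zero as $y \to \infty$. So $\eta_g(D_N)$ converges because $A_g(T,N \times \{y\})$ does, and $A_g(T,N \times \{y\}) \to \frac12\eta_g(D_N)$. By absolute convergence, $B_g(T,N \times \{y\}) \to 0$. The Atiyah--Segal--Singer integrands vanish on the cylinder. So the claim is the limit of \eqref{eq main} as $y \to \infty$.
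\end{proof}

\begin{remark}
If $G$ is compact, then $\ker(T^*)$ is spanned by the modes $e^{\lambda y}$ for the negative eigenvalues $\lambda$ of $D_N$, and
\[
B_g(T,N \times \{y\}) = -\sum_{\lambda<0} \tr(g|_{\ker(D_N-\lambda)})e^{2\lambda y}.
\]
This accounts for the failure of the Dirichlet version of the formula in \cite{HW1}, noted at the end of that paper.
\end{remark}

\subsection{Warped products}

\begin{proof}[Proof of Corollary \ref{cor warped}]
Multiplication by $e^{(p-1)\varphi/2}$ turns $D$ into $e^{-\varphi}D_0$, acting on the $L^2$-space for $e^{\varphi}$ times the cylindrical volume density. On the end, $D^{\pm}$ then decomposes into the operators
\[
D_{\lambda}^{\pm} = e^{-\varphi}(\pm\partial_y + \lambda) \quad \text{on} \quad \mathcal{H} = L^2((0,\infty),e^{\varphi}dy),
\]
where $\lambda$ runs over the eigenvalues of $D_N$. Their minimal extensions are bounded below by $b$. Completeness means that $\int_0^{\infty} e^{\varphi}\, dy = \infty$, so $e^{|\lambda|y} \notin \mathcal{H}$.

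Let $\lambda \geq 0$. Then $(D_{\lambda}^-)_{\max}$ is injective, so $(D_{\lambda}^+)_{\min}$ is invertible. Its proper extension $(D_{\lambda}^+)_{\max}$ can therefore not be injective. So $e^{-\lambda y} \in \mathcal{H}$, and in particular $\lambda \neq 0$. For $\lambda<0$, the same argument shows that $(D_{\lambda}^-)_{\min}$ is invertible and that $e^{\lambda y} \in \mathcal{H}$. The APS boundary condition is the direct sum of the operators $(D_{\lambda}^+)_{\min}$ for $\lambda>0$ and $(D_{\lambda}^+)_{\max} = (D_{\lambda}^-)_{\min}^*$ for $\lambda<0$. So it has an inverse of norm at most $1/b$.

It also follows that a solution of $D_0w = 0$ on $M$ is square-integrable for the weight $e^{\varphi}$ if and only if it only involves the decaying modes $e^{-|\lambda|y}$. The same is true for the weight $1$. So $\ker(D) \cong \ker(D_0)$ as graded representations of $G$.

The integrand $\AS_g$ is built from the Pontryagin forms of $M^g$, the curvature of its normal bundle and the twisting curvature of $S$. These are unchanged by the conformal change \eqref{eq conformal}; see \cite{CS} for the Pontryagin forms. So $\AS_g(D) = \AS_g(D_0)$, which vanishes on the end. Now compare Corollary \ref{cor inv} for $D$ with Corollary \ref{cor APS} for $D_0$.
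\end{proof}

\section{Divergence of the contribution from infinity}\label{sec sharp}

In this section, we prove Theorem \ref{thm sharp}. The hyperbolic terms in the Selberg trace formula for the Dirac operator on a surface carry signs. We enlarge the fundamental group so that the elements with positive sign lie in a single conjugacy class. The trace over this class then behaves as if $D_N$ had a non-real eigenvalue. The idea of producing divergence by enlarging a group, so that one conjugacy class meets a subgroup in a prescribed set, is taken from Piazza and Schick \cite{PS}.

\subsection{A large conjugacy class}

Let $\Sigma$ be a closed, oriented hyperbolic surface, with universal cover $\bH$. Lift its fundamental group to a subgroup $F \subset \SL_2(\R)$. This amounts to choosing a spin structure. For $x \in F \setminus \{e\}$, let $\epsilon(x)$ be the sign of the trace of $x$. Put
\[
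F_+ = \{x \in F \setminus \{e\};\ \epsilon(x) = 1\},
\]
and fix $g \in F_+$.

\begin{lemma}\label{lem group}
There is a group $G \supset F$ with three generators in which $(g) \cap F = F_+$.
\end{lemma}
\begin{proof}
The group $F$ acts faithfully on the circle of rays in $\R^2$, and all its nontrivial elements are hyperbolic. An element of $F_+$ fixes four rays. Its other orbits are infinite, and there are continuum many of them. So any two elements of $F_+$ are conjugate as permutations of the circle. An element with negative trace fixes no ray. Let $\Gamma$ be the group of permutations generated by $F$ and, for each $x \in F_+$, one permutation that conjugates $x$ to $g$. Then $\Gamma$ is countable, and the class of $g$ in $\Gamma$ meets $F$ in $F_+$.

We now use the embedding of Higman, Neumann and Neumann \cite{HNN}. Write $\Gamma = \{x_0 = e, x_1, x_2, \ldots\}$, and let $\Gamma'$ be the free product of $\Gamma$ with the free group $\langle u,v\rangle$. The sets $\{v^{-n}uv^n\}_{n \geq 0}$ and $\{x_nu^{-n}vu^n\}_{n \geq 0}$ freely generate subgroups of $\Gamma'$. Let $G$ be the HNN extension of $\Gamma'$ in which the stable letter conjugates $v^{-n}uv^n$ to $x_nu^{-n}vu^n$ for all $n$. It is generated by $u$, $v$ and the stable letter.

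The retraction $\Gamma' \to \langle u,v\rangle$ is injective on both subgroups, and trivial on all conjugates of $\Gamma$. So no nontrivial element of $\Gamma$ is conjugate in $\Gamma'$ to an element of either subgroup. Such an element therefore fixes only the base vertex of the Bass--Serre tree of $G$, whose stabiliser is $\Gamma'$. It follows that two elements of $\Gamma$ that are conjugate in $G$ are conjugate in $\Gamma'$. Applying the retraction $\Gamma' \to \Gamma$, we see that they are conjugate in $\Gamma$.
\end{proof}

\subsection{A Dirac operator on a circle bundle}

Let $N_{\Sigma} \to \Sigma$ be a principal circle bundle of nonzero degree. Choose a connection form $\vartheta$ whose curvature is a constant $\omega_0 \neq 0$ times the area form. For $r>0$, we give $N_{\Sigma}$ the metric $g_{\Sigma} + r^2\vartheta^2$, and the spin structure pulled back from $\Sigma$. Let $N_0 \to \bH$ be the pullback of this bundle.

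By Section 4 of \cite{AB}, the $\Spin$-Dirac operator on a circle bundle is the sum of a horizontal part, a vertical part and a term of order zero. In dimension three, this last term is the nonzero constant $\tau = \pm r\omega_0/4$. We twist by the trivial line bundle with connection $d \pm i\beta r\vartheta$, for $\beta>0$. With a suitable choice of sign, we obtain an $F$-equivariant $\Spin^c$-Dirac operator
\[
D_{N_0} = D_{\mathrm{hor}} + \gamma(\beta + \Theta/r) + \tau.
\]
Here $\gamma$ is the grading operator on the spinor bundle of $\Sigma$, and $\Theta$ is a self-adjoint generator of the circle action, with spectrum $\Z$. The operator $D_{\mathrm{hor}}$ anticommutes with $\gamma$, and both commute with $\Theta$. On $\ker(\Theta)$, the operator $D_{\mathrm{hor}}$ is the Dirac operator $D_{\bH}$ on $\bH$.

Write the eigenvalues of the scalar Laplacian on $\Sigma$ as $\frac14 + r_j^2$, with $r_0 = i/2$. There is a $\beta_0 \in (0,1/2)$ such that $r_j \in \R \cup i[0,\beta_0]$ for all $j \geq 1$. Take any $\beta \in (\beta_0,1/2)$, and then take $r$ so small that
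\begin{equation}\label{eq parameters}
\beta^2 + \tau^2 < \frac14, \qquad 2|\tau| < \sqrt{\beta^2-\beta_0^2}, \qquad \frac1r - \beta - |\tau| \geq 1.
\end{equation}
We have $(D_{N_0}-\tau)^2 = D_{\mathrm{hor}}^2 + (\beta + \Theta/r)^2$. So $|D_{N_0}| \geq 1$ on $\ker(\Theta)^{\perp}$, and
\[
|D_{N_0}| \geq b := \beta - |\tau| > 0.
\]
Let $G$ be as in Lemma \ref{lem group}. Put $N = G \times_F N_0$, and let $D_N$ be the operator on $N$ induced by $D_{N_0}$. Finally, let
\[
z = \tau + i\sqrt{\tfrac14 - \beta^2}.
\]

\begin{proposition}\label{prop complex}
There is a $\sigma_0>0$ such that for $j = 0,1$, as $s \to \infty$,
\[
\Tr_g(D_N^je^{-sD_N^2}) = \Real(z^je^{-sz^2}) + \cO(e^{-\sigma_0s}).
\]
\end{proposition}

We recall the trace formulas used in the proof. Let $H$ be an even, entire function with Gaussian decay on horizontal strips. For $x \in F \setminus \{e\}$, let $l_x$ be the length of the corresponding closed geodesic, and $l_x^0$ the length of the underlying primitive geodesic. Put
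\[
J_x(H) = \frac{l_x^0}{2\sinh(l_x/2)}\hat H(l_x).
\]
Let $\Tr_x$ be the trace associated to the conjugacy class $(x)$ in $F$. On each of the two half-spinor bundles of $\bH$,
\begin{equation}\label{eq orbital}
\Tr_x\bigl(H(D_{\bH})|_{S^{\pm}}\bigr) = \epsilon(x)J_x(H).
\end{equation}
These are the hyperbolic terms in the Selberg trace formula for the Dirac operator \cite{BS, Stan}. That formula and the scalar one \cite[Chapter 9]{Buser} state that
\begin{align}
\sum_{(x) \neq (e)} \epsilon(x)J_x(H) &= \sum_j H(\lambda_j) - \frac{\vol(\Sigma)}{4\pi}\int_{\R} H(\lambda)\lambda\coth(\pi\lambda)\, d\lambda, \label{eq Selberg spin}\\
\sum_{(x) \neq (e)} J_x(H) &= \sum_j H(r_j) - \frac{\vol(\Sigma)}{4\pi}\int_{\R} H(\lambda)\lambda\tanh(\pi\lambda)\, d\lambda. \label{eq Selberg}
\end{align}
Here the numbers $\lambda_j$ are real, and their squares are the eigenvalues of $D_{\Sigma}^-D_{\Sigma}^+$. All sums converge absolutely.

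\begin{proof}[Proof of Proposition \ref{prop complex}]
Write $f_s(\lambda) = \lambda^je^{-s\lambda^2}$. The kernel of $f_s(D_N)$ vanishes between different components of $N$, and the stabiliser of $N_0$ is $F$. So by Lemma \ref{lem group},
\[
\Tr_g(f_s(D_N)) = \sum_{(x) \subset F_+} \Tr_x(f_s(D_{N_0})).
\]

We first consider the part of this sum that comes from $\ker(\Theta)^{\perp}$. We apply Lemma \ref{lem cross} to the action by $F$ on $N_0$ and the counting measure on $F_+$, with $\rho$ and $\ell$ defined by the distance in $\bH$. The critical exponent of $F$ is $1$, so \eqref{eq growth} holds for $a = 3/4$. Since $|D_{N_0}| \geq 1$ on $\ker(\Theta)^{\perp}$, this part decays exponentially in $s$.

On $\ker(\Theta)$, the operator $D_{N_0}$ equals $D_{\bH} + \beta\gamma + \tau$. With $w = \sqrt{\lambda^2+\beta^2}$, put
\[
H_s(\lambda) = f_s(\tau+w) + f_s(\tau-w), \qquad \tilde H_s(\lambda) = \frac{f_s(\tau+w) - f_s(\tau-w)}{2w}.
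\]
These expressions are even in $w$. So they are even, entire functions of $\lambda$, with Gaussian decay on horizontal strips. Because $(D_{\bH}+\beta\gamma)^2 = D_{\bH}^2 + \beta^2$,
\[
f_s(D_{\bH} + \beta\gamma + \tau) = \tfrac12H_s(D_{\bH}) + D_{\bH}\tilde H_s(D_{\bH}) + \beta\gamma\tilde H_s(D_{\bH}).
\]
The second term is odd, so its $x$-trace is zero. The $x$-trace of the third term is zero by \eqref{eq orbital}. So the contribution of $\ker(\Theta)$ is
\[
\sum_{(x) \subset F_+} J_x(H_s) = \frac12\sum_{(x) \neq (e)} J_x(H_s) + \frac12\sum_{(x) \neq (e)} \epsilon(x)J_x(H_s).
\]

If $\lambda \in \R \cup i[0,\beta_0]$, then $w$ is real, and \eqref{eq parameters} implies that
\[
|\tau \pm w| \geq \tfrac12 w \geq \tfrac12\sqrt{\beta^2-\beta_0^2}.
\]
Together with Weyl's law, this shows that the right hand sides of \eqref{eq Selberg spin} and \eqref{eq Selberg} for $H = H_s$ decay exponentially in $s$, apart from the single term
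\[
H_s(r_0) = f_s(z) + f_s(\bar z) = 2\Real f_s(z). \qedhere
\]
\end{proof}

\subsection{Filling in the end}

\begin{lemma}\label{lem filling}
For every $\sigma>1$, there is a connected, complete $4$-manifold $M$ with a free, proper, isometric action by $G$, and with an equivariant $\Spin^c$-Dirac operator that has a cylindrical end with boundary operator $D_N$, such that $\delta_g \leq \sigma$.
\end{lemma}
\begin{proof}
Let $X_0 \to \Sigma$ be the complex line bundle associated to $N_{\Sigma}$. Give its fibres a rotation-invariant metric that is a cylinder of radius $r$ outside a disc. Using $\vartheta$, we obtain a metric on $X_0$ for which $X_0 \to \Sigma$ is a Riemannian submersion, and whose end is $N_{\Sigma} \times [0,\infty)$. The spin structure on $\Sigma$ and the complex structure of the fibres define a $\Spin^c$-structure on $X_0$. On the end, the vertical tangent bundle is canonically trivial, so this structure restricts to the one used on $N_{\Sigma}$.

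Remove six small balls from the compact part of $X_0$. Increase the metric near the six boundary spheres, so that it becomes a product there, with isometric round cross-sections. Join the spheres in pairs by three tubes $S^3 \times [0,\Lambda]$, compatibly with orientations. Call the result $X$. The $\Spin^c$-structure extends to $X$. The connection on its determinant line bundle extends from the end to all of $X$ by a partition of unity. After reversing the grading if necessary, the boundary operator is the one constructed above.

The group $\pi_1(X)$ is the free product of $F$ and a free group on three generators. Mapping these to the generators of $G$, we obtain a surjection $\pi_1(X) \to G$ that extends the inclusion of $F$. Let $M$ be the corresponding connected cover of $X$. Its end is $N \times [0,\infty)$.

The universal cover of $X$ is a tree of copies of the punctured universal cover of $X_0$, joined by tubes. Each copy has a $1$-Lipschitz projection to $\bH$. Consider an element of $\pi_1(X)$ in reduced form $x_0t_1x_1 \cdots t_kx_k$, where $x_i \in F$ and each $t_i$ is a free generator or its inverse. If $\Lambda$ is larger than the diameter of the spheres, then a shortest path from the base point to its image crosses exactly $k$ tubes. Its length is at least
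\[
k\Lambda + \sum_{i=0}^k \bigl(d_{\bH}(o,x_io) - d_0\bigr),
\]
where $o \in \bH$ is the projection of the base point, and the constant $d_0$ does not depend on $\Lambda$. Distances in $M$ are minima of distances in the universal cover. So
\[
\sum_{x \in G} e^{-\sigma\ell(x)} \leq \sum_{k=0}^{\infty} (6e^{-\sigma\Lambda})^k\Bigl(e^{\sigma d_0}\sum_{x \in F} e^{-\sigma d_{\bH}(o,xo)}\Bigr)^{k+1}.
\]
The inner sum is finite because $\sigma>1$. So the right hand side is finite for large $\Lambda$, and then $\delta_g \leq \sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Take $\beta$ close to $1/2$, then $r$ small, and $\sigma$ close to $1$, so that $b = \beta - |\tau| > (\frac12-\varepsilon)\sigma$. For the manifold in Lemma \ref{lem filling}, we then have $b > (\frac12-\varepsilon)\delta_g$.

By Proposition \ref{prop complex} and \eqref{eq cylinder}, the integrands of $\eta_g(D_N)$ and of $A_g(T,N \times \{y\})$ equal
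\[
\frac{\Real(ze^{-sz^2})}{\sqrt{\pi s}} \qquad \text{and} \qquad \frac{\Real\bigl((y^2z + y + \cO(1/s))e^{-sz^2}\bigr)}{s\sqrt{4\pi s}},
\]
respectively, up to exponentially small terms as $s \to \infty$. The numbers $z$ and $y^2z+y$ are nonzero because $z$ is not real. Write $-z^2 = \alpha_1 + i\alpha_2$. Then $\alpha_1 = \frac14 - \beta^2 - \tau^2 > 0$ by \eqref{eq parameters}, and $\alpha_2 \neq 0$ because $\tau \neq 0$. So each integrand is a positive constant times
\[
s^{-k}e^{\alpha_1s}\bigl(\cos(\alpha_2s + \alpha_3) + o(1)\bigr),
\]
for constants $k$ and $\alpha_3$. Its integrals over short intervals of a fixed length around the maxima of the cosine tend to infinity. Hence both integrals diverge.
\end{proof}

\end{document}
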